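\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{\textbf{Fact}}
\newtheorem{formula}[thm]{\textbf{Formula}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Notation}[thm]{Notation Convention}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^{2}}
\newcommand{\Sp}{\mathbb{S}^{5}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lap}{\nabla^{\star}\nabla}
\newcommand{\bD}{\bar{D}}
\newcommand{\bN}{\bar{N}}
\newcommand{\bz}{\bar{z}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
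\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of Wang's theorem on the spectrum of the operator associated with singular $G_{2}$-instantons and Hermitian Yang-Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irreducible Hermitian Yang-Mills connection on $\PP$ pulls back to the local model of a $G_{2}$-instanton that is singular along a circle. The indicial roots of the linearization are governed by an operator $P$ on $\Sp$. Y.~Wang determined the eigenvalues of $P$ and their multiplicities, in terms of a rough Laplacian on $\Sp$ and sheaf cohomologies on $\PP$.

We give a short proof of the full theorem by vector calculus on $\C^{3}$. The eigensections of $P$ are the homogeneous solutions of a div-curl system. Two explicit maps, adjoint up to constants, compare these solutions with homogeneous harmonic sections. This yields one exact sequence, from which the spectrum and the multiplicities are read off.
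\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Singular instantons are expected to appear in the compactified moduli spaces of higher dimensional gauge theory, as proposed by Donaldson-Thomas \cite{DT} and Donaldson-Segal \cite{DS}. The basic model is a Hermitian Yang-Mills connection on $\PP$, pulled back to $\C^{3}\setminus O$ or to $(\C^{3}\setminus O)\times\mathbb{S}^{1}$. In both cases, the linear theory near the singular set depends on the eigenvalues of one operator $P$ on $\Sp$.

Wang \cite{W} found these eigenvalues and their multiplicities. His theorem has since been applied to obstructions for singular $G_{2}$-instantons \cite{W2}, and by Gutwein-Wang \cite{GW} to the virtual dimension of moduli spaces of conically singular instantons. The only earlier proof we know is that of \cite{W}, which works on $\Sp$ with its Sasakian and quaternionic structures.

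In this paper we prove the same theorem in the Cartesian coordinates of $\C^{3}$, where the calculation reduces to three vector identities and integration by parts. No result of \cite{W} is used.

\subsection{Background of the operator $P$}

\subsubsection{The data on $\PP$}

\begin{Def}\label{Def triple}
A \textit{Hermitian Yang-Mills triple} $(E,h,A_{O})$ on $\PP$ is a holomorphic vector bundle $E$ with a Hermitian metric $h$ and Chern connection $A_{O}$, such that the contraction of $F_{A_{O}}$ with the Fubini-Study form is a constant multiple of the identity. We write $\ad E$ for the bundle of traceless skew-Hermitian endomorphisms, and
$$V\triangleq \End_{0}E=\ad E\otimes_{\mathbb{R}}\C.$$
The triple is \textit{irreducible} if $\rank E\geq 2$ and $A_{O}$ is irreducible. In that case $\ad E$ has no non-zero parallel section.
\end{Def}

These bundles, with their metrics and connections, are pulled back to $\Sp$, $\C^{3}\setminus O$ and $(\C^{3}\setminus O)\times\mathbb{S}^{1}$ without change of notation. The sphere has radius $1$, the last two spaces are flat, and the Fubini-Study metric is scaled so that $\Sp\rightarrow\PP$ is a Riemannian submersion.

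\subsubsection{The linearized operator and the operator $P$}

Let $z=(z_{0},z_{1},z_{2})$ be the coordinates of $\C^{3}$, let $r=|z|$, and let $s$ be the coordinate of $\mathbb{S}^{1}$. Put
$$\omega=\tfrac{i}{2}\sum_{j}dz_{j}\wedge d\bz_{j},\qquad \phi=ds\wedge\omega+\mathrm{Re}(dz_{0}\wedge dz_{1}\wedge dz_{2}),\qquad \psi=\star\phi,$$
with the orientation $ds\wedge\omega^{3}$. The gauge fixed linearization of the $G_{2}$-monopole equation acts on a section $\sigma$ of $\ad E$ and an $\ad E$-valued $1$-form $a$ by
\begin{equation}\label{equ L}
L(\sigma,a)=\big(d^{\star}a,\ d\sigma+\star(da\wedge\psi)\big).
\end{equation}
Here and below, all derivatives are covariant. Following \cite{W}, let $\eta=i(\bar{\partial}-\partial)\log r$ and write
\begin{equation}\label{equ basis}
\sigma=\frac{u}{r},\qquad a=a_{s}\frac{ds}{r}+a_{r}\frac{dr}{r}+a_{\eta}\eta+a_{0},
\end{equation}
where $a_{0}$ takes values in the pullback of $T^{\star}\PP\otimes\ad E$. For fixed $r$ and $s$, the tuple $(u,a_{s},a_{r},a_{\eta},a_{0})$ is a section of a bundle $Dom_{\Sp}$ over $\Sp$. In this basis,
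\begin{equation}\label{equ def P}
L=\frac{\partial}{\partial s}\circ I+K\circ\Big(\frac{\partial}{\partial r}-\frac{P}{r}\Big),
\end{equation}
where $I$ and $K$ are isometries of $Dom_{\Sp}$, and $P$ is a first order self-adjoint elliptic operator on $\Sp$. Equation \eqref{equ def P} determines $I$, $K$ and $P$, and it is the definition of $P$. For completeness, Appendix \ref{App splitting} checks that $L$ has this form.

\subsection{The main theorem}

Let $\Lap$ be the rough Laplacian on $\ad E\rightarrow\Sp$. For all real $\mu$ and $\lambda$, put
$$\EE_{\mu}P\triangleq\Ker(P-\mu),\qquad \EE_{\lambda}\Lap\triangleq\Ker(\Lap-\lambda).$$
The symbol $\Spec$ denotes the set of eigenvalues, $\dim$ is the real dimension, and $h^{q}$ is the complex dimension of $H^{q}$. Each $\EE_{\mu}P$ is a complex vector space by means of $I$ (Lemma \ref{lem eigenspace}).

\begin{Def}
Define two subsets of $\mathbb{R}$ by
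\begin{align*}
S_{\Lap}&\triangleq\{\mu\ |\ \mu^{2}+2\mu-3\in\Spec\Lap\ \textrm{ or }\ \mu^{2}+4\mu\in\Spec\Lap\},\\
S_{coh}&\triangleq\{l\in\mathbb{Z}\ |\ H^{1}[\PP,(\End E)(l)]\neq 0\}.
\end{align*}
\end{Def}

\begin{thm}[Wang {\cite[Theorem 1.8]{W}}]\label{Thm main}
For every irreducible Hermitian Yang-Mills triple $(E,h,A_{O})$ on $\PP$, the operator $P$ has the following properties.

$\mathbb{I}$ (Spectrum). $\Spec P=S_{\Lap}\cup S_{coh}$, and $(\Spec P)\cap(-3,0)=\{-1,-2\}$.

$\mathbb{II}$ (Multiplicities).
\begin{enumerate}
\item For $\mu=-1$ and $\mu=-2$, there is a complex isomorphism
$$\EE_{\mu}P\cong H^{1}[\PP,(\End E)(\mu)].$$
\item For $\mu\notin\mathbb{Z}$, there is a real isomorphism
$$\EE_{\mu}P\cong(\EE_{\mu^{2}+2\mu-3}\Lap)^{\oplus 2}\oplus(\EE_{\mu^{2}+4\mu}\Lap)^{\oplus 2}.$$
\item For $\mu\in\mathbb{Z}\setminus\{-1,-2\}$,
\begin{align*}
\dim\EE_{\mu}P={}&2\dim\EE_{\mu^{2}+2\mu-3}\Lap+2\dim\EE_{\mu^{2}+4\mu}\Lap+2h^{1}[\PP,(\End E)(\mu)]\\
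&-2h^{0}[\PP,(\End_{0}E)(\mu)]-2h^{0}[\PP,(\End_{0}E)(-\mu-3)].
\end{align*}
\end{enumerate}
In particular, $\dim\Ker P=2h^{1}[\PP,\End E]$.
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{Thm main}}

Let $D$ and $\bD$ be the covariant gradients in $z$ and in $\bz$. An eigensection of $P$ with eigenvalue $\mu$ is the same as a triple $\alpha$ of sections of $V$ together with one more section $f$, all homogeneous of degree $\mu-1$, such that
$$D\cdot\alpha=0,\qquad \bD\times\alpha+Df=0.$$
A solution gives two harmonic sections, of degrees $\mu$ and $\mu-1$. Conversely, two such harmonic sections $v$ and $g$ give a solution. The maps are
$$\rho(\alpha,f)=(\bz\cdot\alpha,\ f),\qquad \tau(v,g)=(\bD v+\bz\times Dg,\ \bz\cdot\bD g+2g).$$
Integration by parts shows that the cokernel of $\rho$ is the kernel of $\tau$. The kernel of $\rho$ is an $H^{1}$, and the kernel of $\tau$ is a sum of two $H^{0}$'s. These spaces account for all the terms in Theorem \ref{Thm main}.

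This way of counting comes from \cite{W}, where the scalar components of an eigensection are shown to satisfy Laplace equations, and the eigensections without scalar components are identified with $H^{1}$. The map $\tau$ plays the role of Wang's projection map, whose kernel he also identifies with holomorphic sections. Our contribution is the pair of Cartesian formulas above and the resulting proof. It dispenses with the Sasaki-Quaternion structure, the $5\times 5$ matrix of $P$, the Bochner formulas for $P$, Fourier series, and eigenfunction expansions. It also needs neither stability nor the Chern number inequality.

Related ideas occur elsewhere. Dirac spectra of spheres can be deduced from spherical harmonics, as in B\"ar \cite{Bar}. Eager-Schmude-Tachikawa \cite{EST} build eigenmodes on Sasaki-Einstein manifolds from scalar eigenfunctions, and count the exceptional modes by Cauchy-Riemann cohomology. Dirac operators on circle bundles are usually treated by Fourier decomposition along the fibres and Hodge theory on the base; see Nicolaescu \cite{Nic} and Savale \cite{Sav}. That method would first require the polar form of $P$ and a comparison of the Laplacians on $\Sp$ and $\PP$. We avoid both steps.

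Section \ref{sect calculus} sets up the vector calculus and the div-curl system. Section \ref{sect proof} studies $\rho$ and $\tau$ and proves Theorem \ref{Thm main}. Two short routine calculations are placed in the Appendix.

\section{Vector calculus on $\C^{3}\setminus O$ and the complex formula for the linearized operator}\label{sect calculus}

Until Section \ref{sect final}, the Hermitian Yang-Mills triple need not be irreducible.

\subsection{The commutators and three vector identities}

\begin{Notation}
A \textit{section} means a smooth section of $V$ over $\C^{3}\setminus O$, and a \textit{triple} means a triple of sections. A bar over a section denotes conjugation in $V=\ad E\otimes\C$. Thus the \textit{real} sections are those of $\ad E$. Put
$$D_{j}=\nabla_{\partial/\partial z_{j}},\qquad \bD_{j}=\nabla_{\partial/\partial\bz_{j}},\qquad N=z\cdot D,\qquad \bN=\bz\cdot\bD.$$
The products $\cdot$ and $\times$ are the complex bilinear ones on $\C^{3}$. A section $u$ has \textit{degree} $k\in\mathbb{R}$ if $u(tz)=t^{k}u(z)$ for $t>0$, or equivalently if $(N+\bN)u=ku$. The operators $D_{j}$ and $\bD_{j}$ lower the degree by $1$.
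\end{Notation}

Let $\Delta$ be the sum of the squares of the six real Cartesian covariant derivatives. The next lemma is the only place where the Hermitian Yang-Mills condition enters.

\begin{lem}\label{lem commutators}
$[D_{j},D_{k}]=[\bD_{j},\bD_{k}]=[\bN,D_{j}]=0$, and $D\cdot\bD=\bD\cdot D=\frac{1}{4}\Delta$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem commutators}]
The curvature $R$ of $V$ has type $(1,1)$, so the first two commutators vanish. Since $R$ is pulled back from $\PP$, it vanishes on the vectors tangent to the line $\C z$. Hence $[\bN,D_{j}]=R(\sum_{k}\bz_{k}\partial/\partial\bz_{k},\ \partial/\partial z_{j})=0$.

The operator $\sum_{j}[D_{j},\bD_{j}]=\sum_{j}R(\partial/\partial z_{j},\partial/\partial\bz_{j})$ can be computed in any unitary basis. At the point $z$, choose one adapted to $\C z\oplus z^{\perp}$. The projection to $\PP$ kills $\C z$ and is a complex linear homothety on $z^{\perp}$. So the sum is proportional to the commutator with the contraction of $F_{A_{O}}$, which is zero. Finally, $D\cdot\bD+\bD\cdot D=\frac{1}{2}\Delta$.
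\end{proof}

\begin{formula}\label{formula vector}
For every section $g$ and every triple $\alpha$,
\begin{align}
D\cdot(\bz\times Dg)&=0,\label{equ div}\\
\bD\times(\bz\times Dg)&=\tfrac{1}{4}\bz\,\Delta g-D(\bN+2)g,\label{equ curl}\\
\bD(\bz\cdot\alpha)&=(\bN+1)\alpha+\bz\times(\bD\times\alpha).\label{equ Cartan}
\end{align}
\end{formula}

\begin{proof}[Proof of Formula \ref{formula vector}]
Identity \eqref{equ div} holds because the $D_{j}$ commute with each other and with the $\bz_{k}$. The $j$-th component of the left side of \eqref{equ curl} is
$$\sum_{k}\bD_{k}(\bz_{j}D_{k}g-\bz_{k}D_{j}g)=D_{j}g+\bz_{j}\,\bD\cdot Dg-3D_{j}g-\bN D_{j}g,$$
and Lemma \ref{lem commutators} turns this into the right side. Identity \eqref{equ Cartan} is Cartan's formula. Its $j$-th component reads
$$\bD_{j}(\bz\cdot\alpha)=\alpha_{j}+\bN\alpha_{j}+\sum_{k}\bz_{k}(\bD_{j}\alpha_{k}-\bD_{k}\alpha_{j}).\qedhere$$
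\end{proof}

\subsection{The eigensections of $P$ as solutions of a div-curl system}

To a pair $(\sigma,a)$ in the domain of $L$, we attach
\begin{equation}\label{equ complex variables}
\alpha_{j}\triangleq a\Big(\frac{\partial}{\partial\bz_{j}}\Big),\qquad f\triangleq\frac{1}{2}\Big[\sigma+i\,a\Big(\frac{\partial}{\partial s}\Big)\Big].
\end{equation}
At each point, $(\sigma,a)\mapsto(\alpha,f)$ is a real isomorphism onto $V^{\oplus 4}$.

\begin{formula}\label{formula L}
In the variables \eqref{equ complex variables},
$$L(\alpha,f)=i\frac{\partial}{\partial s}(\alpha,f)+2\big(\,\overline{\bD\times\alpha+Df},\ -\overline{D\cdot\alpha}\,\big).$$
\end{formula}

This is a direct evaluation of \eqref{equ L} on the coordinate vector fields, carried out in Appendix \ref{App formula}.

\begin{lem}\label{lem eigenspace}
$\EE_{\mu}P$ is the space of pairs $(\alpha,f)$ of degree $\mu-1$ on $\C^{3}\setminus O$ such that
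\begin{equation}\label{equ system}
D\cdot\alpha=0,\qquad \bD\times\alpha+Df=0.
\end{equation}
The isometry $I$ acts on this space as multiplication by $i$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem eigenspace}]
The Cartesian components of $\frac{1}{r}$, $\frac{ds}{r}$, $\frac{dr}{r}$, $\eta$, and of the $1$-forms pulled back from $\PP$, all have degree $-1$. So, in the basis \eqref{equ basis}, the $s$-independent pairs $(\alpha,f)$ of degree $\mu-1$ are exactly the $r^{\mu}\Psi$ with $\Psi$ a section of $Dom_{\Sp}$. By \eqref{equ def P},
$$L(r^{\mu}\Psi)=r^{\mu-1}K(\mu-P)\Psi.$$
Since $K$ is invertible, $P\Psi=\mu\Psi$ if and only if $L(r^{\mu}\Psi)=0$. By Formula \ref{formula L}, this is \eqref{equ system}. Comparing the coefficients of $\frac{\partial}{\partial s}$ gives $I=i$.
\end{proof}

\subsection{Homogeneous sections}

\subsubsection{Harmonic sections}

Let $\HH_{k}$ be the space of sections $u$ of degree $k$ with $\Delta u=0$. Because $\Delta=\partial_{r}^{2}+\frac{5}{r}\partial_{r}-\frac{1}{r^{2}}\Lap$, restriction to $\Sp$ gives
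\begin{equation}\label{equ harmonic}
\HH_{k}\cong\EE_{k(k+4)}\Lap\otimes_{\mathbb{R}}\C.
\end{equation}
So $\HH_{k}$ is finite dimensional and is spanned by its real elements. The degrees $k=\mu$ and $k=\mu-1$ give the polynomials $\mu^{2}+4\mu$ and $\mu^{2}+2\mu-3$ of Theorem \ref{Thm main}.

\subsubsection{Integration by parts}

Let $(\ ,\ )$ be the Hermitian $L^{2}$-product over $\Sp$, linear in the first slot. For tuples of sections we sum over the components.

\begin{formula}\label{formula parts}
If the degrees of the sections $u$ and $w$ add up to $m$, then
$$(D_{j}u,w)+(u,\bD_{j}w)=\tfrac{m+5}{2}(\bz_{j}u,w),\qquad (\bD_{j}u,w)+(u,D_{j}w)=\tfrac{m+5}{2}(z_{j}u,w).$$
\end{formula}

\begin{proof}[Proof of Formula \ref{formula parts}]
The pointwise product $F=\langle u,w\rangle$ has degree $m$. For a real Cartesian coordinate $x$, the divergence theorem on $\{1\leq r\leq t\}$ gives
$$\int_{1}^{t}r^{m+4}dr\int_{\Sp}\partial_{x}F=(t^{m+5}-1)\int_{\Sp}xF.$$
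Differentiating at $t=1$ yields $\int_{\Sp}\partial_{x}F=(m+5)\int_{\Sp}xF$. Now take the combinations $\frac{1}{2}(\partial_{x_{j}}\mp i\partial_{y_{j}})$, where $z_{j}=x_{j}+iy_{j}$.
\end{proof}

\subsubsection{Sections and forms on $\PP$}\label{sect dictionary}

For an integer $l$, the pullback of $O(l)$ to $\C^{3}\setminus O$ has a tautological holomorphic trivialization. It has unit length along $\Sp$ for the standard metric. In this trivialization:
\begin{itemize}
\item The smooth sections of $V(l)$ are the sections $v$ with $v(tz)=t^{l}v(z)$ for $t\in\C^{*}$. Equivalently, $v$ has degree $l$ and $\bN v=0$.
\item The $V(l)$-valued $(0,1)$-forms are the forms $\sum\alpha_{j}d\bz_{j}$ with $\bz\cdot\alpha=0$ and $\alpha(tz)=t^{l}\,\bar{t}^{-1}\alpha(z)$. The last condition says that $\alpha$ has degree $l-1$ and $(\bN+1)\alpha=0$.
\item $\bar{\partial}v$ corresponds to $\bD v$, and $\bar{\partial}\alpha=0$ corresponds to $\bD\times\alpha=0$. The $L^{2}$-products on $\PP$ are constant multiples of $(\ ,\ )$.
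\end{itemize}
If $l$ is real but not an integer, the conditions in terms of the degree and $\bN$ have only the zero solution. Indeed, they give $v(e^{2\pi i}z)=e^{2\pi il}v(z)$, and likewise for $\alpha$. Accordingly, we put
$$H^{q}(\mu)\triangleq H^{q}[\PP,V(\mu)]\ \textrm{ if }\mu\in\mathbb{Z},\qquad H^{q}(\mu)\triangleq 0\ \textrm{ otherwise}.$$
For every real $\mu$ we then have
\begin{equation}\label{equ H0}
H^{0}(\mu)=\{v\ |\ v\textrm{ has degree }\mu,\ \bD v=0\}\subseteq\HH_{\mu},
\end{equation}
where the inclusion follows from $\Delta=4D\cdot\bD$.

\section{The eigenspaces of $P$, and the proof of Theorem \ref{Thm main}}\label{sect proof}

\subsection{The maps $\rho$ and $\tau$}

\begin{lem}\label{lem maps}
For every real $\mu$, the formulas
$$\rho(\alpha,f)\triangleq(\bz\cdot\alpha,\ f),\qquad \tau(v,g)\triangleq(\bD v+\bz\times Dg,\ (\bN+2)g)$$
define complex linear maps $\rho:\EE_{\mu}P\rightarrow\HH_{\mu}\oplus\HH_{\mu-1}$ and $\tau:\HH_{\mu}\oplus\HH_{\mu-1}\rightarrow\EE_{\mu}P$.
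\end{lem}

\begin{proof}[Proof of Lemma \ref{lem maps}]
The degrees are clearly correct. Let $(\alpha,f)$ solve \eqref{equ system}. Taking the $\bD$-divergence of the second equation gives $\Delta f=0$. Taking the $D$-divergence of \eqref{equ Cartan}, and using \eqref{equ div}, gives
$$\tfrac{1}{4}\Delta(\bz\cdot\alpha)=(\bN+1)(D\cdot\alpha)-D\cdot(\bz\times Df)=0.$$
Conversely, let $v$ and $g$ be harmonic. Then $\tau(v,0)$ solves \eqref{equ system} by Lemma \ref{lem commutators}, and $\tau(0,g)$ solves it by \eqref{equ div} and \eqref{equ curl}.
\end{proof}

\begin{lem}\label{lem adjoint}
For $(\alpha,f)\in\EE_{\mu}P$ and $(v,g)\in\HH_{\mu}\oplus\HH_{\mu-1}$,
\begin{equation}\label{equ adjoint}
\big((\alpha,f),\ \tau(v,g)\big)=(\mu+2)(\bz\cdot\alpha,v)+(\mu+1)(f,g).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem adjoint}]
We apply Formula \ref{formula parts} three times, each time with $m=2\mu-1$. First, for any triple $\alpha$ of degree $\mu-1$ and any section $v$ of degree $\mu$,
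\begin{equation}\label{equ Green}
(\alpha,\bD v)=(\mu+2)(\bz\cdot\alpha,v)-(D\cdot\alpha,v).
\end{equation}
In our case the last term is zero. Second, $z\cdot(\alpha\times z)=0$ and $\bD\cdot(\alpha\times z)=z\cdot(\bD\times\alpha)=-Nf$, so
$$(\alpha,\bz\times Dg)=(\alpha\times z,Dg)=(Nf,g).$$
Third, $\bz\cdot z=1$ on $\Sp$ and $D\cdot(zf)=(N+3)f$, so
$$(f,\bN g)=(zf,\bD g)=(\mu-1)(f,g)-(Nf,g).$$
The sum of these three equations and the remaining term $2(f,g)$ is \eqref{equ adjoint}.
\end{proof}

\subsection{The kernels of $\rho$ and $\tau$}

\begin{prop}\label{prop ker rho}
$\Ker\rho$ is complex isomorphic to $H^{1}(\mu)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop ker rho}]
The kernel consists of the pairs $(\alpha,0)$ of degree $\mu-1$ with
$$\bz\cdot\alpha=0,\qquad \bD\times\alpha=0,\qquad D\cdot\alpha=0.$$
By \eqref{equ Cartan}, the first two equations imply $(\bN+1)\alpha=0$. By Section \ref{sect dictionary}, they force $\alpha=0$ if $\mu\notin\mathbb{Z}$. If $\mu\in\mathbb{Z}$, they say exactly that $\alpha$ is a $\bar{\partial}$-closed $V(\mu)$-valued $(0,1)$-form on $\PP$.

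For such a form, $r^{2}D\cdot\alpha$ is a section of $V(\mu)$, since it has degree $\mu$ and
$$\bN(r^{2}D\cdot\alpha)=r^{2}D\cdot(\bN+1)\alpha=0.$$
By \eqref{equ Green}, $(\alpha,\bD v)=-(r^{2}D\cdot\alpha,v)$ for all sections $v$ of $V(\mu)$. So the third equation says exactly that $\bar{\partial}^{\star}\alpha=0$. The Hodge theorem \cite{GH} identifies the forms with $\bar{\partial}\alpha=0$ and $\bar{\partial}^{\star}\alpha=0$ with $H^{1}[\PP,V(\mu)]$.
\end{proof}

\begin{prop}\label{prop ker tau}
As a subspace of $\HH_{\mu}\oplus\HH_{\mu-1}$,
$$\Ker\tau=H^{0}(\mu)\ \oplus\ r^{2\mu+2}\,\overline{H^{0}(-\mu-3)}.$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop ker tau}]
Since $\bz\cdot(\bz\times Dg)=0$, identity \eqref{equ adjoint} shows that $\tau(0,g)$ is orthogonal to $\tau(v,0)$. So $\tau(v,g)=0$ if and only if both of them vanish. By \eqref{equ H0}, $\tau(v,0)=0$ if and only if $v\in H^{0}(\mu)$.

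Let $\hat{g}=r^{-2\mu-2}g$ be the Kelvin transform of $g$. The number $k(k+4)$ is the same for $k=\mu-1$ and $k=-\mu-3$. So, by \eqref{equ harmonic}, $g\mapsto\hat{g}$ is an isomorphism from $\HH_{\mu-1}$ to $\HH_{-\mu-3}$. From
$$r^{2\mu+2}D\hat{g}=Dg-(\mu+1)r^{-2}\bz g,\qquad Ng=(\mu-1-\bN)g,$$
we obtain
$$\tau(0,g)=r^{2\mu+2}\,(\bz\times D\hat{g},\ -z\cdot D\hat{g}).$$
If the first entry vanishes, then $D\hat{g}=\bz w$ for some section $w$, and $z\cdot D\hat{g}=r^{2}w$. Hence $\tau(0,g)=0$ if and only if $D\hat{g}=0$. By \eqref{equ H0}, this means that the conjugate of $\hat{g}$ lies in $H^{0}(-\mu-3)$.
\end{proof}

\subsection{The exact sequence}

\begin{thm}\label{Thm exact}
For every Hermitian Yang-Mills triple on $\PP$ and every real $\mu$, there is an exact sequence of complex vector spaces
$$0\rightarrow H^{1}(\mu)\rightarrow\EE_{\mu}P\xrightarrow{\ \rho\ }\HH_{\mu}\oplus\HH_{\mu-1}\rightarrow H^{0}(\mu)\oplus\overline{H^{0}(-\mu-3)}\rightarrow 0.$$
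\end{thm}

\begin{proof}[Proof of Theorem \ref{Thm exact}]
By Propositions \ref{prop ker rho} and \ref{prop ker tau}, it suffices to show that $(\Ima\rho)^{\perp}=\Ker\tau$ in the finite dimensional space $\HH_{\mu}\oplus\HH_{\mu-1}$. The last non-trivial arrow is then the orthogonal projection onto $\Ker\tau$.

If $\mu=-1$ or $-2$, this space is zero by \eqref{equ harmonic}, because $\Lap\geq 0$. Suppose $\mu\neq-1,-2$. The element $\tau(v,g)$ of $\EE_{\mu}P$ vanishes if and only if it is orthogonal to all of $\EE_{\mu}P$. By \eqref{equ adjoint}, this happens if and only if $\big((\mu+2)v,(\mu+1)g\big)$ is orthogonal to $\Ima\rho$. By Proposition \ref{prop ker tau}, rescaling the two components by non-zero numbers preserves $\Ker\tau$. Hence $(\Ima\rho)^{\perp}=\Ker\tau$.
\end{proof}

\begin{rmk}
The same argument gives $(\Ima\tau)^{\perp}=\Ker\rho$. So every eigensection of $P$ is the sum of a $\bar{\partial}$-harmonic form on $\PP$ and an explicit section $\tau(v,g)$.
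\end{rmk}

\subsection{Proof of Theorem \ref{Thm main}}\label{sect final}

We use three standard results on $\PP$; see \cite{Hartshorne}.

\begin{fact}\label{fact AG}
Let $l$ be an integer and let $W$ be a holomorphic vector bundle on $\PP$.
\begin{enumerate}
\item $H^{1}[\PP,O(l)]=0$.
\item (Serre duality) $h^{2}[\PP,W(l)]=h^{0}[\PP,W^{*}(-l-3)]$.
\item (Riemann-Roch) If $c_{1}(W)=0$, then $\chi(W(l))=\frac{(l+1)(l+2)}{2}\rank W-c_{2}(W)$.
\end{enumerate}
\end{fact}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm main}}]
Since $\End E=V\oplus O$, Fact \ref{fact AG}.1 gives $H^{1}(l)=H^{1}[\PP,(\End E)(l)]$ for every integer $l$.

A parallel section of the pullback of $\ad E$, over $\Sp$ or over $\C^{3}\setminus O$, is constant on the fibres over $\PP$. It therefore descends to a parallel section on $\PP$, and is zero by irreducibility. In particular, all eigenvalues of $\Lap$ are positive.

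\textit{Step 1: the multiplicities.} For $\mu\notin\mathbb{Z}$, Theorem \ref{Thm exact} says that $\rho$ is an isomorphism. With \eqref{equ harmonic}, this is $\mathbb{II}.2$. For $\mu\in\mathbb{Z}$, counting real dimensions in Theorem \ref{Thm exact} gives $\mathbb{II}.3$.

For $-3\leq\mu\leq 0$, neither $\mu^{2}+4\mu$ nor $\mu^{2}+2\mu-3$ is positive, so $\HH_{\mu}=\HH_{\mu-1}=0$. Theorem \ref{Thm exact} then gives
\begin{equation}\label{equ gap}
\EE_{\mu}P\cong H^{1}(\mu)\quad\textrm{and}\quad H^{0}(\mu)=0\qquad\textrm{for }-3\leq\mu\leq 0,
\end{equation}
and the isomorphism is complex linear. This proves $\mathbb{II}.1$ and the formula for $\dim\Ker P$.

\textit{Step 2: the spectrum.} By \eqref{equ harmonic}, $\mu\in S_{\Lap}$ if and only if $\HH_{\mu}\oplus\HH_{\mu-1}\neq 0$. So Theorem \ref{Thm exact} gives
$$S_{coh}\subseteq\Spec P\subseteq S_{\Lap}\cup S_{coh}.$$
Let $\mu\in S_{\Lap}$, and choose a non-zero pair $(v,g)\in\HH_{\mu}\oplus\HH_{\mu-1}$ with $v$ and $g$ real. Suppose $\tau(v,g)=0$. By Proposition \ref{prop ker tau}, the real sections $v$ and $r^{-2\mu-2}g$ are killed by $\bD$. By conjugation they are also killed by $D$. They are thus parallel, hence zero, which is a contradiction. So $\tau(v,g)$ is a non-zero element of $\EE_{\mu}P$. This proves $\Spec P=S_{\Lap}\cup S_{coh}$.

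\textit{Step 3: the interval $(-3,0)$.} By \eqref{equ gap}, only $-1$ and $-2$ can be eigenvalues in this interval. The trace form identifies $V$ with $V^{*}$, so $c_{1}(V)=0$. For the integers $-3\leq l\leq 0$, \eqref{equ gap} and Serre duality show that $H^{0}(l)=H^{2}(l)=0$. Hence $h^{1}[\PP,V(l)]=-\chi(V(l))$ for these $l$, and Riemann-Roch gives
$$h^{1}[\PP,V(-1)]=h^{1}[\PP,V(-2)]=c_{2}(V)=h^{1}[\PP,V]+\rank V.$$
This is positive, because $\rank V=(\rank E)^{2}-1\geq 3$. By \eqref{equ gap}, both $-1$ and $-2$ are eigenvalues.
\end{proof}

\appendix

\section{The linearized operator in complex variables: proof of Formula \ref{formula L}}\label{App formula}

We extend the metric on forms complex bilinearly. For a $2$-form $\beta$ and a $1$-form $\theta$, we have $\theta\wedge\beta\wedge\psi=\langle\theta\wedge\beta,\phi\rangle\,dVol$. Hence $[\star(\beta\wedge\psi)](X)=\langle\beta,X\lrcorner\phi\rangle$ for every vector $X$. For a cyclic permutation $(j,k,l)$ of $(0,1,2)$,
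$$\frac{\partial}{\partial s}\lrcorner\phi=\omega,\qquad \frac{\partial}{\partial z_{j}}\lrcorner\phi=-\frac{i}{2}ds\wedge d\bz_{j}+\frac{1}{2}dz_{k}\wedge dz_{l}.$$
The metric duals of $dz_{j}$ and $d\bz_{j}$ are $2\partial/\partial\bz_{j}$ and $2\partial/\partial z_{j}$. Put $b=a(\partial/\partial s)$ and $(\tilde{\sigma},\tilde{a})=L(\sigma,a)$. Since $a(\partial/\partial z_{j})=\bar{\alpha}_{j}$, we find
\begin{align*}
\tilde{\sigma}&=-\partial_{s}b-2\big(\overline{D\cdot\alpha}+D\cdot\alpha\big),\\
\tilde{a}(\partial/\partial s)&=\partial_{s}\sigma+2i\big(\overline{D\cdot\alpha}-D\cdot\alpha\big),\\
\tilde{a}(\partial/\partial z_{j})&=D_{j}\sigma-i(\partial_{s}\bar{\alpha}_{j}-D_{j}b)+2(\bD_{k}\alpha_{l}-\bD_{l}\alpha_{k}).
\end{align*}
Recall that $2f=\sigma+ib$. The first two lines give $\tilde{f}=i\partial_{s}f-2\overline{D\cdot\alpha}$. The conjugate of the third gives $\tilde{\alpha}=i\partial_{s}\alpha+2(\overline{\bD\times\alpha+Df})$. \qed

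\section{The splitting that defines $P$}\label{App splitting}

This is the usual polar decomposition of a flat Dirac operator. Let $x_{1},\dots,x_{6}$ be the real coordinates of $\C^{3}$. In Cartesian components, $L=c(ds)\partial_{s}+\sum_{p}c_{p}\nabla_{p}$, where $c_{p}=c(dx_{p})$ and
$$c(\theta)(\sigma,a)=\big(-\langle\theta,a\rangle,\ \sigma\theta+\star(\theta\wedge a\wedge\psi)\big).$$
The last term is the $G_{2}$ cross product of $\theta$ and $a$. So $c(\theta)$ is skew-adjoint, and it is an isometry when $|\theta|=1$. Hence $c(\theta)^{2}=-|\theta|^{2}$. With $I=c(ds)$ and $K=c(dr)$, it follows that
$$rK\sum_{p}c_{p}\nabla_{p}=-r\partial_{r}+B,\qquad B\triangleq\sum_{p<q}c_{p}c_{q}(x_{p}\nabla_{q}-x_{q}\nabla_{p}).$$
Therefore $L=I\partial_{s}+K(\partial_{r}-B/r)$. Passing to the basis \eqref{equ basis} multiplies the components by $r$, which gives \eqref{equ def P} with $P=B+1$.

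Each term of $B$ is a product of two commuting skew-adjoint operators on $\Sp$: a constant matrix and the derivative along a Killing field. So $P$ is self-adjoint. Its symbol $Kc(\theta)$ is invertible for $\theta\neq 0$, so $P$ is elliptic. \qed

\end{document}
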